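\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sv}{\mathsf{S}}
\newcommand{\Tv}{\mathsf{T}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tV}{\tilde{V}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Periodic Index Theory and the Torus Signature]{Periodic Index Theory and a Winding Number Correction to the Torus Signature}
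\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Echeverria's gauge-theoretic signature of an essential torus in a homology $S^1\times S^3$ in all cases where it is defined. It is the sum of Ruberman's topological signature and a correction term, given by a winding number of the two-variable Alexander polynomial. The correction vanishes under the homological assumption with which Ma proved that the two signatures agree. It takes every even value on tori in $S^1\times S^3$, so the conjecture that they always agree is false. The proof combines Ma's wall-crossing formula with a topological computation of the index of the anti-self-dual DeRham operator over end-periodic manifolds. We also extend Ma's index jump formula to elliptic complexes of arbitrary order, refine it to a long exact sequence, and prove his conjectural criterion for the existence of a Fredholm weight.
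\end{abstract}

\maketitle

\section{\large \bf Introduction}

\subsection{\em Index Theory}\label{ss1.1}\hfill

\vspace{3mm}

Taubes \cite{T87} showed that the Fredholm theory of manifolds with cylindrical ends survives when the ends are only periodic, and Mrowka--Ruberman--Saveliev \cite{MRS16} found the corresponding form of the Atiyah--Patodi--Singer theorem \cite{APS1}. Ma \cite{Ma21} developed this theory for first order elliptic complexes and used it to compare two signature invariants of knotted tori. A periodic end has a feature that a cylinder lacks: the covering translation can expand or contract cohomology. In this paper we measure the effect of this feature on the index, and show that it separates the two signatures.

Let $V$ be a closed connected manifold and $f:V\to\R/\Z$ a smooth map representing a primitive class $1_V\in H^1(V;\Z)$. We assume that $0$ is a regular value and call $Y=f^{-1}(0)$ a cross-section. Let $\pi:\tV\to V$ be the associated infinite cyclic cover, $\tf:\tV\to\R$ a lift of $f$, and $\tau$ the covering translation with $\tf\circ\tau=\tf+1$. An end-periodic manifold is a union $Z=N\cup_Y\tV_+$, where $N$ is compact and $\tV_+=\tf^{-1}[0,\infty)$. We extend $\tf$ smoothly over $N$. Consider an elliptic complex
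\[
0\longrightarrow C_0^\infty(Z,E_0)\xrightarrow{\partial^0}C_0^\infty(Z,E_1)\xrightarrow{\partial^1}\cdots\longrightarrow C_0^\infty(Z,E_n)\longrightarrow0
\]
which over the end is pulled back from an elliptic complex on $V$. The differential operators $\partial^j$ may have any orders $m_j\geq1$. Fix integers $k_j\geq0$ with $k_{j+1}=k_j-m_j$, and let $E_\delta(Z)$ be the completion of the complex in the spaces $L^2_{k_j,\delta}=e^{-\delta\tf/2}L^2_{k_j}$. It is Fredholm if its cohomology is finite dimensional. As in \cite{Ma21}, its index is then minus its Euler characteristic.

For $z\in\C$ the operators $\partial_z=e^{z\tf}\partial e^{-z\tf}$ descend to $V$ and depend polynomially on $z$. They make the spaces $C^j=L^2_{k_j}(V,E_j)$ into an elliptic complex $E_z(V)$. Put
\[
\mathcal R=\C[u,u^{-1}]/\C[u],\qquad \widehat C^*_z=(C^*\otimes\mathcal R,\ \partial_{z+u}),\qquad \widehat H^*_z(V)=H^*(\widehat C_z).
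\]
For first order complexes this is the equivariant cohomology introduced in \cite{Ma21}. Our first result proves \cite[Conjecture 1.2]{Ma21}, with no restriction on the orders.

\begin{thm}\label{t1.1}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $E_\delta(Z)$ is Fredholm for some $\delta\in\R$.
\item $E_\delta(Z)$ is Fredholm for all $\delta$ outside a closed discrete subset of $\R$.
\item $\widehat H^*_z(V)$ is finite dimensional for some $z\in\C$.
\item $\widehat H^*_z(V)$ is finite dimensional for all $z\in\C$.
\end{enumerate}
\end{thm}

The equivalence of (a) and (b) is due to Taubes \cite{T87}. The next theorem describes how the cohomology changes with the weight.

\begin{thm}\label{t1.2}
Suppose that $\delta_1>\delta_2$ and that $E_{\delta_1}(Z)$ and $E_{\delta_2}(Z)$ are Fredholm. There is a long exact sequence
\[
\cdots\to H^j(E_{\delta_1}(Z))\to H^j(E_{\delta_2}(Z))\to\bigoplus_z\widehat H^j_z(V)\to H^{j+1}(E_{\delta_1}(Z))\to\cdots,
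\]
where $z$ ranges over $(\delta_2/2,\delta_1/2)\times i[0,2\pi)$ and only finitely many summands are non-zero. In particular,
\[
\ind E_{\delta_1}(Z)-\ind E_{\delta_2}(Z)=\sum_z\chi\bigl(\widehat H^*_z(V)\bigr).
\]
\end{thm}

For first order complexes the index formula is \cite[Theorem 1.1]{Ma21}. Earlier cases are single operators \cite{LM85,MRS11} and the DeRham complex \cite{Mi06,MRS14}. We follow Ma in identifying $\widehat H^*_z(V)$ with a generalized eigenspace of the covering translation. A localization argument takes the place of his meromorphic homotopy resolvent.

Now let $V$ be an oriented $4$-manifold, and $g:V\to\R/\Z$ a second map such that $(g,f)$ maps $H_1(V;\Z)$ onto $\Z^2$. On the resulting $\Z^2$-cover $\hat V$, let $\Sv$ and $\Tv$ be the covering translations that add $(1,0)$ and $(0,1)$ to the lift of $(g,f)$. The Alexander polynomial $\Delta_V(\Sv,\Tv)$ is the order of the $\Z[\Sv^{\pm1},\Tv^{\pm1}]$-module $H_1(\hat V;\Z)$. If $s\in S^1$ and $\Delta_V(s,\cdot)$ has no zero on the unit circle, we set
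\begin{equation}\label{e1.1}
\wind(s)=\frac1{2\pi i}\int_{|t|=1}\frac{\partial_t\Delta_V(s,t)}{\Delta_V(s,t)}\,dt\in\Z .
\end{equation}
Differences of these numbers are unchanged when $\Delta_V$ is multiplied by a unit.

For $s,t\in\C^*$ let $\C_{s,t}$ be the trivial line bundle with the flat connection $d+\log s\,dg+\log t\,df$, and put $\C_s=\C_{s,1}$. We call $s\in S^1$ \emph{regular} if $H^*(V;\C_{s,t})=0$ for all $t\in S^1$. Orient $Y$ as the boundary of $\{\tf\leq0\}$. The oriented bordism group $\Omega_3(S^1)$ vanishes, so we may choose $N$ to be oriented, with $\partial N=Y$ and with $g$ extending over $N$. Write $\sign_s(N)$ for the signature of $N$ twisted by $\C_s$, and
\[
Q_s(Z)=-d_s^*\oplus d_s^+:L^2_1(Z,\Lambda^1_\C)\longrightarrow L^2(Z,\Lambda^0_\C\oplus\Lambda^+_\C)
\]
for the anti-self-dual (ASD) DeRham operator twisted by $\C_s$.

\begin{thm}\label{t1.3}
If $s$ is regular, then $Q_s(Z)$ is Fredholm and $\wind(s)$ is defined. The number
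\[
\ind Q_s(Z)+\tfrac12\sign_s(N)-\wind(s)
\]
is the same for all regular $s$.
\end{thm}

Through the index theorem \cite[Theorem 3.4]{Ma21}, this determines the periodic rho invariant of $\C_s$ up to a constant independent of $s$. The comparison with the rho invariant of $Y$ in \cite[Proposition 1.4]{Ma21} assumes that $H^*(Y;\C_s)=0$. We shall see that this assumption forces $\wind$ to be constant.

\subsection{\em Torus Signature}\label{ss1.2}\hfill

\vspace{3mm}

Let $X$ be a smooth closed oriented $4$-manifold with the integral homology of $S^1\times S^3$, and fix a generator $1_X\in H^1(X;\Z)$. The Furuta--Ohta invariant $\lambda_{FO}(X)$ is a quarter of the signed count of irreducible instantons on the trivial $SU(2)$-bundle \cite{FO93,RS04,Ma20}. It is defined when $X$ is \emph{admissible}, meaning that $H^1(X;\C_\varphi)=0$ for all non-trivial $\varphi:\pi_1(X)\to U(1)$.

Let $\T\subset X$ be an essential torus, that is, a smoothly embedded torus whose first homology surjects onto $H_1(X;\Z)$. Let $M$ be its exterior. The group $H_1(M;\Z)$ is freely generated by a meridian $\mu$ and a curve $\gamma$ with $1_X(\gamma)=1$. A parameter $\alpha\in(0,1/2)$ is \emph{non-degenerate} if $H^1(M;\C_\varphi)=0$ for every unitary character with $\varphi(\mu)=e^{\pm4\pi i\alpha}$. For such $\alpha$, Echeverria \cite{E19} defined the singular Furuta--Ohta invariant $\lambda_{FO}(X,\T,\alpha)$. It counts irreducible $SU(2)$-representations of $\pi_1(M)$ that send $\mu$ to the conjugacy class of $e^{2\pi i\alpha}$, with signs and perturbations coming from singular instanton theory. Echeverria takes $\alpha$ to be rational, and the reader may do so throughout. For the product of $S^1$ with a knot in a homology sphere, he showed, building on Herald \cite{H97}, that $\lambda_{FO}(X,\T,\alpha)-8\lambda_{FO}(X)$ is the Levine--Tristram signature of the knot. He asked for a topological description of this difference in general.

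Ruberman \cite{R22} constructed a candidate $\sigma_{2\alpha}(X,\T)$ from the rho invariant of a cross-section of the $0$-surgery $V=X_0(\T)$. The conjecture is that
\begin{equation}\label{e1.2}
\lambda_{FO}(X,\T,\alpha)-8\lambda_{FO}(X)=\sigma_{2\alpha}(X,\T)
\end{equation}
whenever the left side is defined. Ma \cite[Theorems 1.6 and 1.7]{Ma21} proved \eqref{e1.2} assuming that a certain pairing on the cohomology of a cross-section is non-degenerate and has signature zero, and he expected the assumption to be removable. The equality is recorded without that assumption in \cite[Section 1.1]{R22}.

We show that \eqref{e1.2} lacks a term. Let $\Delta_\T(\Sv,\Tv)$ be the Alexander polynomial of $M$, where $\Sv$ and $\Tv$ are the covering translations given by $\mu$ and $\gamma$. Define $\wind$ by \eqref{e1.1} using $\Delta_\T$, and put
\[
w_{2\alpha}(X,\T)=\wind(e^{4\pi i\alpha})-\wind(1).
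\]
Another choice of $\gamma$ only rotates the circle of integration, so it gives the same integer.

\begin{thm}\label{t1.4}
Let $\T$ be an essential torus in an admissible homology $S^1\times S^3$, and let $\alpha\in(0,1/2)$ be non-degenerate. Then $w_{2\alpha}(X,\T)$ is defined, and
\[
\lambda_{FO}(X,\T,\alpha)-8\lambda_{FO}(X)=\sigma_{2\alpha}(X,\T)-2w_{2\alpha}(X,\T).
\]
\end{thm}

The hypotheses are just those needed to define the left side. Our sign conventions are given in Section \ref{ss4.1}. The new term does occur, already in the simplest ambient manifold.

\begin{thm}\label{t1.5}
For every integer $k\neq0$ there is an essential torus $\T_k\subset S^1\times S^3$ with $\Delta_{\T_k}=\Tv^k+1-\Sv$ such that every $\alpha\in(1/12,5/12)$ is non-degenerate and satisfies
\[
\lambda_{FO}(S^1\times S^3,\T_k,\alpha)=2k,\qquad \sigma_{2\alpha}(S^1\times S^3,\T_k)=0 .
\]
Since $\lambda_{FO}(S^1\times S^3)=0$, the equality \eqref{e1.2} is false in general.
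\end{thm}

The gauge-theoretic input to Theorem \ref{t1.4} is Ma's wall-crossing formula, which we quote as Theorem \ref{t4.1}. The failure of \eqref{e1.2} does not depend on it: in Section \ref{ss5.2} we find all the representations for $\T_k$ by hand and obtain $\lambda_{FO}(S^1\times S^3,\T_1,\alpha)=\pm2$ directly.

\begin{cor}\label{c1.6}
In the situation of Theorem \ref{t1.4}, write $D_\alpha(X,\T)$ for the left side of \eqref{e1.2}.
\begin{enumerate}[label=(\alph*)]
\item $D_\alpha(X,\T)$ is invariant under homeomorphisms of pairs that preserve the orientation of $X$ and the class $1_X$.
\item If $-X$ denotes $X$ with the opposite orientation and the same class $1_X$, then
\begin{align*}
D_\alpha(X,\T)-D_\alpha(-X,\T)&=2\sigma_{2\alpha}(X,\T),\\
D_\alpha(X,\T)+D_\alpha(-X,\T)&=-4w_{2\alpha}(X,\T).
\end{align*}
\item The equality \eqref{e1.2} holds if and only if $w_{2\alpha}(X,\T)=0$. It holds for all non-degenerate $\alpha$ if $\Delta_\T(\Sv^{-1},\Tv^{-1})$ is a unit multiple of $\Delta_\T(\Sv,\Tv)$, or if some cross-section $Y$ of $X_0(\T)$ has $H^*(Y;\C_s)=0$ for some $s\in S^1$.
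\end{enumerate}
\end{cor}

Non-degeneracy of Ma's pairing implies the last condition in (c), by \cite[Lemma 6.4]{Ma21}. Thus we recover his theorem, and the assumption on the signature of the pairing is not needed.

\subsection*{Outline}
Section \ref{s2} proves Theorems \ref{t1.1} and \ref{t1.2}. Section \ref{s3} computes the index of the ASD DeRham operator and proves Theorem \ref{t1.3}. Section \ref{s4} analyzes the limit at the trivial representation and deduces Theorem \ref{t1.4} and Corollary \ref{c1.6}. The tori of Theorem \ref{t1.5} are constructed in Section \ref{s5}.

\section{\large \bf The Index Jump Formula in Arbitrary Order}\label{s2}

\subsection{\em Fredholm Weights}\label{ss2.1}\hfill

\vspace{3mm}

The Fourier--Laplace transform of a compactly supported section $v$ over $\tV$ is the section $\hat v_z=\sum_{l\in\Z}(\tau^*)^l(e^{z\tf}v)$ over $V$. It satisfies
\begin{equation}\label{e2.1}
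\widehat{(\partial v)}_z=\partial_z\hat v_z,\qquad \widehat{(\tau^*v)}_z=e^{-z}\hat v_z .
\end{equation}
By Parseval's identity it extends to an isomorphism from $L^2_{k,\delta}(\tV)$ to the space of square integrable functions $\delta/2+i[0,2\pi]\to L^2_k(V)$; see \cite[Proposition 4.2]{MRS11}. Multiplication by $e^{2\pi if}$ identifies $E_z(V)$ with $E_{z+2\pi i}(V)$. We write $E_\delta(\tV)$ for the weighted complex over $\tV$.

The following criterion is due to Taubes \cite[Section 4]{T87}. We include a proof to show that the orders play no role.

\begin{lem}\label{l2.1}
$E_\delta(Z)$ is Fredholm if and only if $E_z(V)$ is acyclic for all $z$ with $\Rea z=\delta/2$. In that case $E_\delta(\tV)$ is acyclic.
\end{lem}

\begin{proof}
After conjugating by $e^{\delta\tf/2}$ we may assume $\delta=0$.

Suppose $E_z(V)$ is acyclic for all $z\in i\R$. If $h$ is a bounded contracting homotopy of $E_{z_0}(V)$, then $h(\partial_zh+h\partial_z)^{-1}$ is one of $E_z(V)$ for $z$ near $z_0$. So there is a bounded, piecewise continuous family of contracting homotopies over $i[0,2\pi]$. Its inverse transform is a bounded contracting homotopy $h_2$ of $E_0(\tV)$. Choose smooth functions on $Z$ with $\beta_1^2+\beta_2^2=1$, where $\beta_1$ has compact support and $\beta_2$ is supported in the end. Let $h_1$ be a pseudodifferential parametrix of the complex near the support of $\beta_1$ \cite[Section 6]{AB67}, and put $h=\beta_1h_1\beta_1+\beta_2h_2\beta_2$. The commutators $[\partial,\beta_i]$ have lower order and compact support, so $\partial h+h\partial-1$ is compact. Hence $E_0(Z)$ is Fredholm.

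Conversely, if $E_0(Z)$ is Fredholm, there is a bounded $h$ with $\partial h+h\partial=1-P$ and $P$ of finite rank. Suppose $E_z(V)$ is not acyclic for some $z\in i\R$. Hodge theory gives a smooth section $a\neq0$ with $\partial_za=0$ and $\partial_z^*a=0$. Take a bump function $\beta$ supported in $(1,2)$ and set $a_l=l^{-1/2}\beta(\tf/l)e^{-z\tf}\pi^*a$. As $l\to\infty$, in every Sobolev norm, $a_l$ stays bounded and tends weakly to zero, while $\partial a_l$ and $\partial^*a_l$ tend to zero. Therefore
\[
\|a_l\|^2_{L^2}=\langle ha_l,\partial^*a_l\rangle+\langle h\partial a_l,a_l\rangle+\langle Pa_l,a_l\rangle\longrightarrow0 .
\]
This is a contradiction, since $\|a_l\|_{L^2}$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Fix $z$ and choose a bounded deformation retraction of $E_z(V)$ onto its cohomology $H$, which is finite dimensional. Apply the homological perturbation lemma \cite{C04} to the perturbation $\partial_{z+u}-\partial_z$. For small $|u|$ it gives a differential $D(u)$ on $H$ and a homotopy equivalence between $E_{z+u}(V)$ and $(H,D(u))$. All the maps and homotopies are given by convergent Neumann series, so they are holomorphic in $u$. Their Taylor series act on tensor products with $\mathcal R$, because $u$ is locally nilpotent on $\mathcal R$. Hence
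\[
\widehat H^*_z(V)\cong H^*(H\otimes\mathcal R,D(u)).
\]

The ring $\mathcal O$ of convergent power series in $u$ is a discrete valuation ring. So $(H\otimes\mathcal O,D)$ is a direct sum of some number $r(z)$ of copies of $\mathcal O$ with zero differential, and of complexes $\mathcal O\xrightarrow{u^m}\mathcal O$. A summand of the first kind contributes the infinite dimensional space $\mathcal R$ to $\widehat H^*_z(V)$, and contributes one dimension to $H^*(E_{z+u}(V))$ for all small $u$. A summand of the second kind contributes $m$ dimensions to $\widehat H^*_z(V)$, and nothing to $H^*(E_{z+u}(V))$ for small $u\neq0$.

Thus $r(z)=\dim H^*(E_{z+u}(V))$ for small $u\neq0$. It follows that $r(z)$ is locally constant, hence equal to a constant $r$. If $r>0$, no $E_z(V)$ is acyclic and no $\widehat H^*_z(V)$ is finite dimensional, so all four statements fail by Lemma \ref{l2.1}. If $r=0$, every $\widehat H^*_z(V)$ is finite dimensional, and $E_z(V)$ is acyclic outside a closed discrete subset of $\C$. That subset is $2\pi i$-periodic, so its real parts form a closed discrete subset of $\R$. Then all four statements hold.
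\end{proof}

\subsection{\em The Long Exact Sequence}\label{ss2.2}\hfill

\vspace{3mm}

\begin{proof}[Proof of Theorem \ref{t1.2}]
Put $A_i=E_{\delta_i}(\tV)$. Both complexes are acyclic by Lemma \ref{l2.1}. Their intersection $B=A_1\cap A_2$ has weight $\delta_1$ on the positive end and weight $\delta_2$ on the negative end. Let $\beta$ be a smooth function on $\tV$ that vanishes where $\tf\leq1$ and equals $1$ where $\tf\geq2$. Multiplication by $\beta$ induces an isomorphism of complexes
\[
A_2/B\cong E_{\delta_2}(Z)/E_{\delta_1}(Z).
\]
Since $H^j(A_2/B)\cong H^{j+1}(B)$, we get the asserted sequence with $H^{j+1}(B)$ as its third term. In particular $H^*(B)$ is finite dimensional. It remains to find the generalized eigenspaces of $\tau^*$ on $H^*(B)$.

Write a possible eigenvalue as $c=e^{-z}$. For a section $v$ consider the two series
\[
R_+v=-\sum_{l\geq0}c^{-l-1}(\tau^*)^lv,\qquad R_-v=\sum_{l<0}c^{-l-1}(\tau^*)^lv .
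\]
On $A_i$ the map $\tau^*$ is $e^{-\delta_i/2}$ times an isometry. So $R_+$ inverts $\tau^*-c$ on $A_i$ when $\Rea z<\delta_i/2$, and $R_-$ does when $\Rea z>\delta_i/2$. Whenever both series converge locally,
\begin{equation}\label{e2.2}
R_-v-R_+v=c^{-1}e^{-z\tf}\pi^*\hat v_z .
\end{equation}
Note also that every $a\in C^*$ is $\hat v_z$ for a compactly supported $v$. One can take $v=\kappa e^{-z\tf}\pi^*a$, where $\kappa$ is a compactly supported function whose translates sum to $1$.

\emph{Step 1: $\Rea z$ lies outside $[\delta_2/2,\delta_1/2]$.} The same series inverts $\tau^*-c$ on $A_1$ and on $A_2$, and hence on $B$. So $c$ is not an eigenvalue.

\emph{Step 2: $\Rea z=\delta_1/2$ or $\delta_2/2$.} Let $A_{\mathrm{cpt}}\subset B$ be the subcomplex of compactly supported sections. If $v\in A_{\mathrm{cpt}}$ and $\hat v_z=0$, then $R_+v=R_-v$ by \eqref{e2.2}, and this section vanishes far out on both ends. With \eqref{e2.1}, this shows that
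\[
0\longrightarrow A_{\mathrm{cpt}}\xrightarrow{\tau^*-c}A_{\mathrm{cpt}}\xrightarrow{v\mapsto\hat v_z}E_z(V)\longrightarrow0
\]
is exact. As $E_z(V)$ is acyclic, $\tau^*-c$ is invertible on $H^*(A_{\mathrm{cpt}})$.

The map $H^*(A_{\mathrm{cpt}})\to H^*(B)$ is onto. Indeed, a cocycle $b\in B$ can be written as $b=\partial v_1=\partial v_2$ with $v_i\in A_i$. Then $v=\beta v_1+(1-\beta)v_2$ lies in $B$, and $b-\partial v=-[\partial,\beta](v_1-v_2)$ has compact support. Hence $\tau^*-c$ is surjective on the finite dimensional space $H^*(B)$, and $c$ is not an eigenvalue.

\emph{Step 3: $\delta_2/2<\Rea z<\delta_1/2$.} For $v\in B$ we have $R_+v\in A_1$ and $R_-v\in A_2$. So $\hat v_z$ is defined and holomorphic on this strip. If $\hat v_z=0$, then $R_+v=R_-v\in B$. Therefore
\begin{equation}\label{e2.3}
0\longrightarrow B\xrightarrow{\tau^*-c}B\xrightarrow{v\mapsto\hat v_z}E_z(V)\longrightarrow0
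\end{equation}
is exact. Let $B'$ be the localization of $B$ in which $\tau^*-c$ is inverted. Send $(\tau^*-c)^{-m}v\in B'$ to the principal part at $u=0$ of
\[
(e^{-z-u}-c)^{-m}\,\hat v_{z+u}.
\]
By \eqref{e2.1} this is a well-defined chain map $B'\to\widehat C_z$. The function $e^{-z-u}-c$ has a simple zero at $u=0$, so \eqref{e2.3} and induction on the order of the pole show that
\[
0\longrightarrow B\longrightarrow B'\longrightarrow\widehat C_z\longrightarrow0
\]
is exact. Localization commutes with cohomology, and $H^*(B)$ is finite dimensional. Hence $H^*(B)\to H^*(B')$ is onto, and its kernel is the generalized $c$-eigenspace. It follows that $\widehat H^j_z(V)$ is isomorphic to the generalized $c$-eigenspace of $H^{j+1}(B)$.

The three steps give $H^{j+1}(B)\cong\bigoplus_z\widehat H^j_z(V)$, which proves the theorem.
\end{proof}

\section{\large \bf The Index of the ASD DeRham Operator}\label{s3}

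In this section $V$ and $Z$ are oriented and of dimension $4$. We write the index of the ASD DeRham operator in terms of an $L^2$ signature and an $L^2$ Euler characteristic. The first depends only on the compact piece $N$. The second produces the winding number.

\subsection{\em The Signature}\label{ss3.1}\hfill

\vspace{3mm}

Let $\varphi$ be a flat Hermitian bundle on $Z$ which over the end is pulled back from one on $V$. We call $\varphi$ regular if, for every $z\in i\R$, the cohomology of $V$ with coefficients in the flat connection $d_\varphi-z\,df$ vanishes. For $\varphi=\C_s$ this agrees with the earlier definition. Let $Q_\varphi(Z)$ be the twisted ASD DeRham operator. Let $\chi_\varphi(Z)$ be the Euler characteristic of the twisted DeRham complex of $Z$ with weight $0$, when that complex is Fredholm. The next proposition is a periodic version of the computation of the $L^2$ signature in \cite[Section 4]{APS1}; compare \cite[Section 5]{T87}.

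\begin{prop}\label{p3.1}
If $\varphi$ is regular, then the DeRham complex with weight $0$ and the operator $Q_\varphi(Z)$ are Fredholm, and
\[
\ind Q_\varphi(Z)=-\tfrac12\bigl(\chi_\varphi(Z)+\sign_\varphi(N)\bigr).
\]
\end{prop}

\begin{proof}
For $z\in i\R$ the connection $d_\varphi-z\,df$ is flat and unitary, and has no harmonic forms on $V$. So the associated operators $d+d^*$ and $-d^*\oplus d^+$ on $V$ are invertible. By Lemma \ref{l2.1}, the DeRham complex, $d_\varphi+d_\varphi^*$ and $Q_\varphi$ are Fredholm over $Z$.

Let $\Hc^j$ be the space of $L^2$ harmonic $j$-forms on $Z$. The geometry is bounded, so these forms lie in every $L^2_k$ and are closed and coclosed. The Fredholm property gives the $L^2$-orthogonal Hodge decomposition $L^2_k=\Hc^*\oplus d_\varphi L^2_{k+1}\oplus d_\varphi^*L^2_{k+1}$. Split $\Hc^2=\Hc^+\oplus\Hc^-$ by the Hodge star. As on a closed manifold, integration by parts shows that $Q_\varphi$ has kernel $\Hc^1$ and cokernel $\Hc^0\oplus\Hc^+$. Since $\Hc^j\cong\Hc^{4-j}$,
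\[
-2\ind Q_\varphi(Z)=\chi_\varphi(Z)+\dim\Hc^+-\dim\Hc^- .
\]
The difference $\dim\Hc^+-\dim\Hc^-$ is the signature of the non-degenerate Hermitian form $q(\omega,\omega')=\int_Z\omega\wedge\bar\omega'$ on $\Hc^2$. We must show that it equals $\sign_\varphi(N)$.

Harmonic projection gives a map $H^2_c(Z;\varphi)\to\Hc^2$ from compactly supported cohomology. It preserves intersection forms, by Stokes' theorem. Let $I$ be its image. We claim that the $q$-orthogonal complement $I^\perp$ is isotropic. A form $\omega\in I^\perp$ pairs trivially with all compactly supported closed forms. By Poincar\'e duality $\omega=d_\varphi\xi$ for a smooth form $\xi$, whose growth we do not control. Put $Y_l=\tau^lY$ and $N_l=N\cup\tf^{-1}[0,l]$. The restriction of $\omega$ to $Y_l$ is exact, so it has a primitive $\xi_l$ with $\|\xi_l\|_{L^2(Y_l)}\leq C\|\omega\|_{L^2(Y_l)}$. By periodicity $C$ is independent of $l$. On $Y_l$ the form $\xi-\xi_l$ is closed and $\omega$ is exact, so
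\[
\Bigl|\int_{N_l}\omega\wedge\bar\omega\Bigr|=\Bigl|\int_{Y_l}\xi\wedge\bar\omega\Bigr|=\Bigl|\int_{Y_l}\xi_l\wedge\bar\omega\Bigr|\leq C\|\omega\|^2_{L^2(Y_l)} .
\]
The right side tends to zero by the trace theorem. Thus $q(\omega,\omega)=0$, which proves the claim.

It follows that $I^\perp\subset I^{\perp\perp}=I$, so $q$ and $q|_I$ have the same signature. Since $I$ is finite dimensional, it is the image of $H^2(N_l,Y_l;\varphi)$ for all large $l$. A surjection that preserves Hermitian forms preserves their signatures. Therefore, by Novikov additivity,
\[
\sign q=\sign_\varphi(N_l)=\sign_\varphi(N)+l\cdot\sign_\varphi\bigl(\tf^{-1}[0,1]\bigr)
\]
for all large $l$. The left side does not depend on $l$, so $\sign q=\sign_\varphi(N)$.
\end{proof}

\begin{cor}\label{c3.2}
Suppose that $\varphi$ is regular and that $g:V\to\R/\Z$ extends over $N$. For all $s\in S^1$ near $1$, the bundle $\varphi\otimes\C_s$ is regular, and
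\[
\chi_{\varphi\otimes\C_s}(Z)=\chi_\varphi(Z),\qquad \sign_{\varphi\otimes\C_s}(N)=\sign_\varphi(N).
\]
\end{cor}

\begin{proof}
Regularity is an open condition, because acyclicity is open and $i[0,2\pi]$ is compact. The differentials and the ASD DeRham operator vary continuously with $s$ in operator norm, so their Euler characteristic and index are locally constant. Now apply Proposition \ref{p3.1}.
\end{proof}

\subsection{\em The Euler Characteristic}\label{ss3.2}\hfill

\vspace{3mm}

We return to the setting of Theorem \ref{t1.3}. Let $\Lambda=\C[\Sv^{\pm1},\Tv^{\pm1}]$, and let $K_*$ be the cellular chain complex of $\hat V$ with complex coefficients. It is a finite complex of finitely generated free $\Lambda$-modules. Multiplication by $s^{\tilde g}t^{\tf}$, where $\tilde g$ lifts $g$, identifies forms with values in $\C_{s,t}$ with forms on $\hat V$ on which $\Sv^*$ and $\Tv^*$ act by $s$ and $t$. So $H^*(V;\C_{s,t})$ is dual to the homology of $K_*/(\Sv-s,\Tv-t)K_*$.

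If this homology vanishes, Nakayama's lemma shows that $K_*$ becomes acyclic after localization at $(s,t)$. Then all the modules $H_j(K_*)$ are torsion, and $(s,t)$ lies outside the support of $H_1(K_*)$. In particular,
\begin{equation}\label{e3.1}
H^*(V;\C_{s,t})=0\quad\Longrightarrow\quad\Delta_V(s,t)\neq0 .
\end{equation}
For $s\in\C^*$ we write $H_j(s)$ for the $\C[\Tv^{\pm1}]$-module $H_j(K_*/(\Sv-s)K_*)$. The next lemma is a parametrized form of Milnor's duality \cite{M68}.

\begin{lem}\label{l3.3}
Suppose $H^*(V;\C_{s,t})=0$ for some $(s,t)$. There is a finite set $F\subset\C^*$, invariant under inversion, such that the following hold for $s\notin F$.
\begin{enumerate}[label=(\alph*)]
\item $H_j(s)=0$ for $j\neq1,2$. The spaces $H_1(s)$ and $H_2(s)$ have the same finite dimension $d$, independent of $s$. The characteristic polynomials $P_j(s,\cdot)$ of $\Tv$ on them depend continuously on $s$.
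\item $\Delta_V(s,t)=b(s)\,t^mP_1(s,t)$, where $b(s)\neq0$ and $m$ is independent of $s$.
\item The roots of $P_2(s,\cdot)$ are the inverses of the roots of $P_1(s^{-1},\cdot)$, with the same multiplicities.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a non-zero element of $\Lambda$ that annihilates every $H_j(K_*)$, and regard it as a Laurent polynomial in $\Tv$. Invert a polynomial $p(\Sv)\neq0$ divisible by its highest and lowest coefficients. Each $H_j(K_*)$ becomes finitely generated over the principal ideal domain $R=\C[\Sv^{\pm1},1/p]$, and after enlarging $p$ it becomes free. Let $P_j(\Sv,\Tv)$ be the characteristic polynomial of $\Tv$ on this free module. If $p(s)\neq0$, the universal coefficient theorem over $R$ identifies $H_j(s)$ with the fiber of this module at $s$.

Over the principal ideal domain $\Lambda'=\C(\Sv)[\Tv^{\pm1}]$, the polynomial $P_j$ is the order of $H_j(V;\Lambda')$. So $P_1$ equals $\Delta_V$ up to a unit of $\Lambda'$. Also $P_0=1$, since $\Sv-1$ annihilates $H_0(K_*)$. Poincar\'e duality and the universal coefficient theorem identify $H_j(V;\Lambda')$ with $\Ext^1_{\Lambda'}(H_{3-j}(V;\Lambda'),\Lambda')$, with the variables inverted. Hence $P_4=1$, and $P_j(\Sv,\Tv)$ equals $P_{3-j}(\Sv^{-1},\Tv^{-1})$ up to a unit for $0\leq j\leq3$. The units of $\Lambda'$ have the form $b(\Sv)\Tv^m$. Take $F$ to consist of the zeros of $p$, the zeros and poles of the finitely many functions $b$ that occurred, and their inverses.
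\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
The first assertion follows from Proposition \ref{p3.1} and \eqref{e3.1}. By the same proposition, it remains to prove that
\begin{equation}\label{e3.2}
\chi_{\C_s}(Z)+2\wind(s)
\end{equation}
is the same for all regular $s$. The regular set is open, and both terms are locally constant on it, the first by Corollary \ref{c3.2}. So it is enough to compare two regular values $s_0,s_1\notin F$.

Write $E_\delta(Z;s)$ and $E_z(V;s)$ for the DeRham complexes twisted by $\C_s$, where now $s\in\C^*\setminus F$ need not be unitary. The complex $E_z(V;s)$ computes $H^*(V;\C_{s,e^{-z}})$. It is therefore acyclic when $e^{-z}$ is a root of neither $P_1(s,\cdot)$ nor $P_2(s,\cdot)$. The complex $\widehat C_z$ computes the cohomology of $V$ with coefficients in the local system $\mathcal R$ on which $\Sv$ acts by $s$ and $\Tv$ by $e^{-z-u}$. This follows from the DeRham theorem, since $\mathcal R$ is a union of local systems of finite rank. As a $\C[\Tv^{\pm1}]$-module $\mathcal R$ is divisible, hence injective. Thus
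\[
\widehat H^j_z(V)\cong\Hom_{\C[\Tv^{\pm1}]}(H_j(s),\mathcal R),
\]
and the dimension of this space is the multiplicity of $e^{-z}$ as a root of $P_j(s,\cdot)$.

Join $s_0$ to $s_1$ by a path in $\C^*\setminus F$. Along the path, the roots of $P_1$ and $P_2$ stay in a compact subset of $\C^*$. Choose $\delta>0$ so large that they all have modulus greater than $e^{-\delta/2}$. By Lemma \ref{l2.1}, the $E_\delta(Z;s)$ form a continuous family of Fredholm complexes along the path. They therefore have a common Euler characteristic $e$.

For $s=s_0$ or $s_1$, let $n_j(s)$ be the number of roots of $P_j(s,\cdot)$ in the open unit disk. No root lies on the unit circle, because $s$ is regular. Theorem \ref{t1.2}, applied to the weights $\delta$ and $0$, gives
\[
\chi_{\C_s}(Z)=e-n_1(s)+n_2(s).
\]
We have $s^{-1}=\bar s$, and the roots of $P_1(\bar s,\cdot)$ are the conjugates of those of $P_1(s,\cdot)$, since $K_*$ is defined over $\Z$. So Lemma \ref{l3.3}(c) gives $n_2(s)=d-n_1(s)$. By Lemma \ref{l3.3}(b) and the argument principle, $\wind(s)=m+n_1(s)$. Hence \eqref{e3.2} equals $e+d+2m$ at both $s_0$ and $s_1$.
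\end{proof}

\section{\large \bf Equivariant Torus Signature}\label{s4}

\subsection{\em The Wall-Crossing Formula}\label{ss4.1}\hfill

\vspace{3mm}

Let $(X,\T)$ be as in Theorem \ref{t1.4}. The exterior $M$ has the homology of $D^2\times T^2$. We write $\partial M=\lambda\times\mu\times\gamma$ as a product of three circles, where $\lambda$ is null-homologous in $M$. The $0$-surgery is
\[
V=M\cup(D^2\times\mu\times\gamma),\qquad\partial D^2=\lambda .
\]
Choose maps $g,f:V\to\R/\Z$ that restrict to the projections onto $\mu$ and $\gamma$ on $D^2\times\mu\times\gamma$. The cross-section $Y$ meets this piece in $D^2\times\mu$, and we may take it to be connected \cite[Section 3.1]{R22}. Choose $N$ and $Z$ as in Theorem \ref{t1.3}. The quantities $\ind Q_s(Z)$, $\sign_s(N)$ and $\wind(s)$ are unchanged when $s$ is replaced by $\bar s$, so the orientation of $\mu$ will not matter.

Ruberman's invariant $\sigma_{2\alpha}(X,\T)$ is the mean of the two one-sided limits, at $s=e^{4\pi i\alpha}$, of the function
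\begin{equation}\label{e4.1}
s\longmapsto\sign_s(N)-\sign(N).
\end{equation}
It is a topological invariant and changes sign with the orientation of $X$ \cite{R22}. We have chosen the sign in \eqref{e4.1} so that a product gives the Levine--Tristram signature in its usual normalization, in which the right-handed trefoil has signature $-2$. The rho invariant is written in \cite{R22} with the opposite sign, which amounts to reversing the orientation of $Y$.

We use the following result as a black box.

\begin{thm}[Ma {\cite{Ma21}}]\label{t4.1}
Let $X$ be admissible and $\alpha$ non-degenerate. Put $s=e^{4\pi i\alpha}$. For all $s'\in S^1\setminus\{1\}$ sufficiently close to $1$,
\[
\lambda_{FO}(X,\T,\alpha)-8\lambda_{FO}(X)=-2\bigl(\ind Q_s(Z)-\ind Q_{s'}(Z)\bigr).
\]
\end{thm}

This is \cite[Theorem 1.6]{Ma21}, with the difference of periodic rho invariants rewritten by means of \cite[Theorem 3.4]{Ma21}. It is also the form in which that theorem is proved. Section 6.1 of \cite{Ma21} identifies the left side with $-2$ times a periodic spectral flow, and the proof of Proposition 4.11 there identifies the spectral flow with the change of index. Neither step puts a condition on the cohomology of $Y$.

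The overall sign in Theorem \ref{t4.1} reflects a universal convention for orienting moduli spaces. With the sign displayed, Theorem \ref{t1.4} reduces in the product case to Echeverria's formula \cite[Section 1.1]{E19}. Reversing both this convention and the sign in \eqref{e4.1} would turn the term $-2w_{2\alpha}$ into $+2w_{2\alpha}$.

\begin{lem}\label{l4.2}
We have $\Delta_V=\Delta_\T$ up to a unit. If $\alpha$ is non-degenerate, then $e^{4\pi i\alpha}$ is regular.
\end{lem}

\begin{proof}
The cover $\hat V$ is obtained from the universal abelian cover $\hat M$ of $M$ by attaching $D^2\times\R^2$. So $H_1(\hat M;\Z)\to H_1(\hat V;\Z)$ is onto, and its kernel is a quotient of $\Z[\Sv^{\pm1},\Tv^{\pm1}]/(\Sv-1,\Tv-1)$. This kernel has order $1$, which proves the first statement.

For $(s,t)\neq(1,1)$ the bundle $\C_{s,t}$ is acyclic on $\mu\times\gamma$. By the K\"unneth formula and the Mayer--Vietoris sequence,
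\begin{equation}\label{e4.2}
H^*(V;\C_{s,t})\cong H^*(M;\C_{s,t}).
\end{equation}
If $s=e^{4\pi i\alpha}$ and $|t|=1$, then $H^0$ and $H^1$ vanish. On a closed oriented $4$-manifold of Euler characteristic zero, a flat unitary bundle with $H^0=H^1=0$ is acyclic, by Poincar\'e duality.
\end{proof}

\subsection{\em The Limit at the Trivial Representation}\label{ss4.2}\hfill

\vspace{3mm}

To apply Theorem \ref{t1.3} we need to know $\sign_{s'}(N)$ and $\wind(s')$ for $s'$ near $1$. The value $s=1$ is never regular, because $V$ has non-zero untwisted cohomology. We remove this cohomology by replacing the disk $D^2$ in the surgery with a punctured torus that carries a non-trivial flat bundle.

\begin{prop}\label{p4.3}
Suppose $X$ is admissible. Then $\Delta_\T(1,t)\neq0$ for all $t\in S^1$. Every $s\in S^1\setminus\{1\}$ sufficiently close to $1$ is regular, and satisfies
\[
\wind(s)=\wind(1),\qquad\sign_s(N)=\sign(N).
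\]
\end{prop}

\begin{proof}
Let $\Sigma$ be the punctured torus obtained by adding a tube to $D^2$. Let $\psi$ be the flat line bundle on $\Sigma$ that is trivial away from the tube and has holonomy $-1$ along a curve passing once over it. Set
\[
V'=M\cup(\Sigma\times\mu\times\gamma).
\]
Extend $\psi$ trivially over $M$, and extend $g$ and $f$ from $M$ by the projections. Note that $\chi(V')=0$.

\emph{Step 1: $\psi$ is regular on $V'$.} The argument for \eqref{e4.2} gives
\begin{equation}\label{e4.3}
H^*(V';\psi\otimes\C_{s,t})\cong H^*(M;\C_{s,t})\cong H^*(V;\C_{s,t})\qquad\text{for }(s,t)\neq(1,1).
\end{equation}
Take $s=1$ and $t\in S^1\setminus\{1\}$. The bundle $\C_{1,t}$ extends over $X$ and is acyclic on $\T$ and on $\partial M$. So the groups \eqref{e4.3} are the twisted cohomology of $X$. They vanish by admissibility, duality and $\chi(X)=0$.

Now take $(s,t)=(1,1)$. The bundle $\psi$ is acyclic on the closed torus $\Sigma\cup D^2$. Hence $H^*(\Sigma;\psi)$ is concentrated in degree one, where it restricts isomorphically to $H^1(\lambda;\C)$. So $H^0(\Sigma\times\mu\times\gamma;\psi)=0$, and $H^1(\Sigma\times\mu\times\gamma;\psi)$ maps isomorphically to the line in $H^1(\partial M;\C)$ dual to $\lambda$. The group $H^1(M;\C)$ maps isomorphically to the complementary plane spanned by $[dg]$ and $[df]$. The Mayer--Vietoris sequence gives $H^0(V';\psi)=H^1(V';\psi)=0$. Thus $\psi$ is acyclic on $V'$.

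\emph{Step 2: the winding number.} By Step 1, $\psi\otimes\C_{s,t}$ is acyclic on $V'$ for all $(s,t)$ in a neighborhood $U$ of $\{1\}\times S^1$ in $(\C^*)^2$. By \eqref{e4.3}, $\C_{s,t}$ is acyclic on $V$ throughout $U\setminus\{(1,1)\}$. This proves the claim about regularity. By \eqref{e3.1}, $\Delta_V$ has no zero in $U\setminus\{(1,1)\}$. A holomorphic function of two variables has no isolated zeros, so $\Delta_V$ has no zero in $U$. Hence $\wind(s)$ is defined and constant for $s$ near $1$, including $s=1$.

\emph{Step 3: the signature.} The cross-section $Y'$ of $V'$ is obtained from $Y$ by replacing $D^2\times\mu$ with $\Sigma\times\mu$. It bounds
\[
N'=N\cup\bigl([0,1]\times D^2\times\mu\bigr),
\]
where we attach the product of $\mu$ with the three-dimensional $1$-handle that creates the tube. The map $g$ extends over $N'$. So does $\psi$, with trivial restriction to $N$ and holonomy $-1$ across the handle. By excision,
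\[
H_j(N',N;\psi\otimes\C_s)\cong H_{j-1}(\mu;\C_s).
\]
These groups vanish for $s\neq1$. For $s=1$, the group $H_2(N',N;\psi)$ is generated by the annulus $[0,1]\times\{0\}\times\mu$. Because of the holonomy $-1$, its boundary is $\pm2[\mu]\in H_1(N;\C)$. This class is non-zero, since $g$ is defined on $N$ and has degree one on $\mu$.

In both cases the map $H_2(N;\C_s)\to H_2(N';\psi\otimes\C_s)$ is onto. It preserves intersection numbers, so
\[
\sign_s(N)=\sign_{\psi\otimes\C_s}(N')\qquad\text{for all }s\in S^1 .
\]
By Step 1 and Corollary \ref{c3.2}, applied to $V'$ and $N'$, the right side is constant for $s$ near $1$, including $s=1$.
\end{proof}

\begin{rem}
Consider the mapping torus of the $n$-fold cyclic branched cover of a knot $K$. Here one may take $Y$ to be the $n$-fold cyclic cover of the $0$-surgery on $K$. Decomposing the push-forward of $\C_s$ into line bundles shows that \eqref{e4.1}, at $s=e^{4\pi i\alpha}$, equals
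\[
\sum_{j=0}^{n-1}\sigma_{(2\alpha+j)/n}(K)-\sum_{j=1}^{n-1}\sigma_{j/n}(K).
\]
When the branched cover is a rational homology sphere this vanishes for small $\alpha$, as Proposition \ref{p4.3} predicts. The formula agrees with \cite[Proposition 1.9]{Ma21} for odd $n$. For even $n$, the subscript $2(\alpha+j)/n$ there should read $(2\alpha+j)/n$.
\end{rem}

\subsection{\em Proof of Theorem \ref{t1.4} and Corollary \ref{c1.6}}\label{ss4.3}\hfill

\vspace{3mm}

\begin{proof}[Proof of Theorem \ref{t1.4}]
Let $s=e^{4\pi i\alpha}$, and let $s'\in S^1\setminus\{1\}$ be close to $1$. Both are regular, and $w_{2\alpha}(X,\T)$ is defined, by Lemma \ref{l4.2}, \eqref{e3.1} and Proposition \ref{p4.3}. Applying Theorem \ref{t4.1}, Theorem \ref{t1.3} and Proposition \ref{p4.3} in turn, we get
\begin{align*}
\lambda_{FO}(X,\T,\alpha)-8\lambda_{FO}(X)
&=-2\bigl(\ind Q_s(Z)-\ind Q_{s'}(Z)\bigr)\\
&=\sign_s(N)-\sign_{s'}(N)-2\bigl(\wind(s)-\wind(s')\bigr)\\
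&=\sign_s(N)-\sign(N)-2w_{2\alpha}(X,\T).
\end{align*}
By Corollary \ref{c3.2} the function \eqref{e4.1} is constant near $s$. Its value at $s$ is therefore $\sigma_{2\alpha}(X,\T)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.6}]
The integer $w_{2\alpha}$ depends only on $\pi_1(M)$ and the classes $\pm\mu$ and $1_X$. The integer $\sigma_{2\alpha}$ is a topological invariant that changes sign with the orientation of $X$. So (a), (b) and the first assertion of (c) follow from Theorem \ref{t1.4}.

On the unit torus, $\Delta_\T(s^{-1},t^{-1})$ is the complex conjugate of $\Delta_\T(s,t)$. If the two differ by a monomial $\pm s^lt^m$, then $-\wind(s)=\wind(s)+m$. So $\wind$ is constant.

Finally, suppose $H^*(Y;\C_s)=0$ for one value of $s$, and hence for all but finitely many. Decompose $\tV$ along the translates of $Y$. For these values of $s$, the Mayer--Vietoris sequence shows that $H_1(s)$ is a direct sum of copies of the twisted homology of a fundamental domain, permuted freely by $\Tv$. It is thus a free $\C[\Tv^{\pm1}]$-module. For $s\notin F$ it is also finite dimensional, so it vanishes. By Lemma \ref{l3.3}(b), $\Delta_V=b(\Sv)\Tv^m$, and again $\wind$ is constant.
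\end{proof}

\section{\large \bf Tori with Non-zero Winding Number}\label{s5}

\subsection{\em Proof of Theorem \ref{t1.5}}\label{ss5.1}\hfill

\vspace{3mm}

Regard $S^3$ as the unit sphere in $\C^2$, and let $U=\{z_2=0\}$ be the unknot. The torus $S^1\times U\subset S^1\times S^3$ is essential, with exterior $M_0=D^2\times\mu\times\gamma$. The reflection $(z_1,z_2)\mapsto(\bar z_1,z_2)$ preserves this torus, and acts on $M_0$ by a reflection of $D^2$.

Take a second copy of $S^1\times S^3$ with the same reflection, and form the equivariant connected sum at fixed points, the first of them in the interior of $M_0$. The fundamental group of $M_0\#(S^1\times S^3)$ is the free product of $\Z^2=\langle\mu,\gamma\rangle$ with an infinite cyclic group $\langle a\rangle$. The fixed set is the $3$-manifold $([-1,1]\times T^2)\#(S^1\times S^2)$, which carries the whole fundamental group. Choose a framed knot $\ell$ in the interior of the fixed set representing the word
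\[
\gamma^ka\gamma^{-k}\cdot a\cdot\mu a^{-1}\mu^{-1}.
\]
It has a neighborhood $S^1\times D^2\times[-1,1]$ on which the involution reflects the last factor. Replace this neighborhood by $D^2\times S^2$, over which the involution extends. Call the resulting closed manifold $X_k$, and let $\T_k\subset X_k$ be the original torus. Its exterior $M_k$ has fundamental group
\begin{equation}\label{e5.1}
G_k=\bigl\langle\,\mu,\gamma,a\ \big|\ [\mu,\gamma]=1,\ \ \gamma^ka\gamma^{-k}a=\mu a\mu^{-1}\,\bigr\rangle .
\end{equation}

In the closed manifold $(S^1\times S^3)\#(S^1\times S^3)$ the meridian $\mu$ is null-homotopic, so $\ell$ is freely homotopic to the circle $a=S^1\times\{\mathrm{pt}\}$ of the second summand. Homotopic circles in a $4$-manifold are isotopic. Surgery on $S^1\times\{\mathrm{pt}\}\subset S^1\times S^3$ gives $S^4$ with either framing. Hence $X_k\cong S^1\times S^3$, and $\T_k$ is essential. This manifold is admissible, and $\lambda_{FO}(X_k)=0$ because its fundamental group is abelian. We choose $1_X$ with $1_X(\gamma)=1$.

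The involution of $(X_k,\T_k)$ reverses the orientation of $X_k$ and fixes $1_X$ and $\mu$. Since Ruberman's invariant changes sign with the orientation,
\[
\sigma_{2\alpha}(X_k,\T_k)=0\qquad\text{for all }\alpha .
\]

The generator $a$ is null-homologous. By Fox calculus, the chain complex of the universal abelian cover of the presentation complex of \eqref{e5.1} is a direct sum. One summand is the chain complex of $\R^2$. The other consists of multiplication by $\Tv^k+1-\Sv$, from degree $2$ to degree $1$. Therefore $\Delta_{\T_k}=\Tv^k+1-\Sv$, and for $(s,t)\neq(1,1)$ the group $H^1(M_k;\C_{s,t})$ vanishes exactly when $t^k+1-s\neq0$.

For $s=e^{4\pi i\alpha}$ we have $|1-s|=2\sin2\pi\alpha$. So $\alpha$ is non-degenerate unless it equals $1/12$ or $5/12$. The winding number of $t\mapsto t^k+1-s$ is $k$ if $|1-s|<1$, and $0$ if $|1-s|>1$. Thus $w_{2\alpha}(X_k,\T_k)=-k$ for $\alpha\in(1/12,5/12)$. Theorem \ref{t1.4} now gives $\lambda_{FO}(X_k,\T_k,\alpha)=2k$. \qed

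\subsection{\em A Direct Count}\label{ss5.2}\hfill

\vspace{3mm}

We finish by computing the moduli space for $\T_k$ explicitly. This confirms Theorem \ref{t1.5} and disproves \eqref{e1.2} without using Theorem \ref{t4.1} or the index theory above.

\begin{prop}\label{p5.1}
Let $\alpha\in(1/12,5/12)$ be rational. The irreducible moduli space of $(X_k,\T_k,\alpha)$ consists of exactly $2|k|$ points, all cut out transversely. For $k=1$ the two points have the same sign, so that $\lambda_{FO}(X_1,\T_1,\alpha)=\pm2$.
\end{prop}

\begin{proof}
Identify $SU(2)$ with the unit quaternions, and conjugate a representation of $G_k$ so that $\mu\mapsto e^{2\pi i\alpha}$. This element is not central, so $\gamma\mapsto e^{i\theta}$ for some $\theta$. Write $a\mapsto x+yj$, with $x,y\in\C$ and $|x|^2+|y|^2=1$. The representation is irreducible exactly when $y\neq0$. We then use the remaining conjugation by $U(1)$ to make $y>0$.

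Put $s=e^{4\pi i\alpha}$ and $v=e^{2ik\theta}$. The second relation in \eqref{e5.1} reads $(x+vyj)(x+yj)=x+syj$. After dividing the coefficient of $j$ by $y$, this becomes
\[
x^2-v(1-|x|^2)=x,\qquad x+v\bar x=s .
\]
The first equation says $x(x+v\bar x)-v=x$. Given the second, it is equivalent to $v=x(s-1)$. Then $v\bar x=1/(\bar s-1)$, because $|v|=1$. The second equation becomes $x=s-1/(\bar s-1)$. So the system is equivalent to
\begin{equation}\label{e5.2}
x=\frac{s^2}{s-1},\qquad v=s^2 .
\end{equation}
The requirement $|x|<1$ is $|s-1|>1$, which holds for our $\alpha$. The equation $e^{2ik\theta}=s^2$ has $2|k|$ solutions $e^{i\theta}$. This gives exactly $2|k|$ conjugacy classes.

The elimination divided only by non-zero quantities, so it applies equally to first order deformations that fix the conjugacy class of $\mu$. The equations \eqref{e5.2} have no such deformations. Hence the kernel of $H^1(M_k;\mathfrak{su}(2))\to H^1(\mu;\mathfrak{su}(2))$, with coefficients twisted by the adjoint representation, is zero. At a flat connection this kernel is the first cohomology of the orbifold deformation complex of \cite{E19}. The zeroth cohomology vanishes by irreducibility, and the complex has index zero. So the second cohomology vanishes too, and no perturbation is needed.

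For $k=1$ the two solutions differ by changing the sign of the image of $\gamma$. They are thus exchanged by tensoring with the flat real line bundle $\xi$ determined by $1_X$ modulo $2$. This operation preserves signs, for the same reason as in the non-singular theory \cite{D87,RS04}. Indeed, tensoring with $\xi$ leaves adjoint connections unchanged, so it acts on the determinant line bundle over the connected configuration space. The orientation of that line bundle is normalized along the circle of reducible flat connections, using $1_X$ and the complex structure on the off-diagonal part of the adjoint bundle. Tensoring with $\xi$ rotates this circle and preserves both pieces of data. It therefore preserves the orientation.
\end{proof}

\begin{rem}
The same equations show that $\lambda_{FO}$ itself is not odd under orientation reversal. Let $X'$ be obtained from $(S^1\times S^3)\#(S^1\times S^3)$ by a symmetric surgery as above, with fundamental group $\langle\mu,a\mid a^2=\mu a\mu^{-1}\rangle$. It is a homology $S^1\times S^3$ with Alexander polynomial $2-\Sv$, so it is admissible. Setting $v=1$ in \eqref{e5.2} and letting $s\neq1$ vary leaves the single transverse solution $s=-1$, $x=-1/2$. Hence $\lambda_{FO}(X')=\pm1/4$, although $X'$ has an orientation-reversing diffeomorphism that fixes $1_{X'}$. The Rohlin invariant of $X'$ in $\mathbb Q/2\Z$ equals its own negative, so it is not the reduction of $\lambda_{FO}(X')$. This does not affect the conjecture of Furuta and Ohta \cite{FO93}, which concerns manifolds whose infinite cyclic cover has the homology of $S^3$.
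\end{rem}

\end{document}
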